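\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Optimal Sequential Unambiguous Discrimination\\ of Multiple Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequential method can identify one of $N$ known pure states without ever making a mistake, by requesting copies until it is certain. Previous bounds on the expected number of copies differ by a factor of order $\log N$. We remove this gap. We characterize all achievable stopping-time distributions, which gives the exact optimum for every set of pure states as a semidefinite program, and as an explicit series for symmetric sets. For arbitrary states, pure or mixed, we construct a single method whose cost under each hypothesis is at most three times that of the best method tailored to that hypothesis. The worst case over $N$ pure states with overlaps at most $c$ is $\Theta(1+\log N/\log(1/c))$, so the logarithmic factor is necessary. We also find the leading constant for small overlaps. For mixed states, the worst case is linear in $N$.
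\end{abstract}

Nonorthogonal quantum states cannot be told apart perfectly with a fixed number of copies. Unambiguous discrimination avoids wrong answers by admitting an inconclusive one, and was first solved for two pure states \cite{ivanovic,dieks,peres}.

The fixed-length version of this task is well understood. Pure states can be discriminated unambiguously exactly when they are linearly independent \cite{chefles98}, which can be arranged by taking enough copies \cite{chefles01}. The attainable success probabilities are described by a matrix inequality \cite{duanguo}, leading to a semidefinite program \cite{eldar} with an explicit solution for symmetric states \cite{cheflesbarnett}. Mixed states are treated in \cite{feng}. If a small error is tolerated instead, $O(\log N)$ copies suffice for any $N$ states whose fidelities are bounded away from one \cite{harrowwinter}.

Sequential methods request copies as they need them \cite{slussarenko}, and can dispense with the inconclusive answer. For two pure states with overlap $c$, the optimal worst-case expected number of copies is $1/(1-c)$ \cite{martinez}. Single-copy strategies are also optimal when all overlaps equal the same positive number \cite{sentis}, and for general pure states they achieve $O(N)$ copies \cite{discarding}. The best general bounds are those of P\'erez-Guijarro, Pag\`es-Zamora and Fonollosa \cite{source}. For $N$ pure states with largest overlap $c$, and with no inconclusive answer, their lower and upper bounds are, up to rounding,
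\begin{equation}\label{eq:old}
\frac{\ln 3}{6\ln(1/c)}
\qquad\text{and}\qquad
\min_{0<\delta<1}\ \frac{1+\delta}{1-\delta}\cdot\frac{\ln((N-1)/\delta)}{\ln(1/c)} .
\end{equation}
They ask whether the optimum has to depend on $N$, and they leave open an upper bound for mixed states.

In this paper, we settle both points and determine the optimum itself. Theorem~\ref{thm:exact} gives its exact value for every set of pure states. Theorem~\ref{thm:three} gives an explicit formula for arbitrary states that is accurate within a factor of three under every hypothesis. Theorems~\ref{thm:worst} and~\ref{thm:mixed} show that the worst-case dependence on $N$ is logarithmic for pure states and linear for mixed states.

\section{Sequential Methods and Unambiguous Discrimination}

Let $\rho_1,\dots,\rho_N$, with $N\ge2$, be distinct known states on a finite-dimensional space $\mathcal H$. Under hypothesis $s\in[N]=\{1,\dots,N\}$, every copy is in the state $\rho_s$. We use the model of \cite{source}.

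\begin{definition}
A sequential method proceeds in rounds. In each round it requests some copies and applies a quantum instrument to them and to the system kept from earlier rounds. These choices may be random and may depend on earlier outcomes. The method then continues, or stops with a decision $D\in[N+1]$. The event $\mathcal I=\{D=N+1\}$ is the inconclusive answer. The method is \emph{unambiguous} if $\PP(D=t|s)=0$ for all distinct $s,t\in[N]$, and \emph{decisive} if $\PP(\mathcal I|s)=0$ for all $s$.
\end{definition}

Let $L$ be the total number of copies requested, with $L=\infty$ if the method never stops. The \emph{profile} of a method is the family
\[
u_k(s)=\PP(L\le k,\ D=s\,|\,s),\qquad k\ge0,\ s\in[N].
\]
For a decisive unambiguous method it determines the distribution of $L$, and
\begin{equation}\label{eq:tail}
\EE[L|s]=\sum_{k\ge0}\bigl(1-u_k(s)\bigr).
\end{equation}

For $0\le p<1$, let $L^\star_p$ be the infimum of $\max_s\EE[L|s]$ over unambiguous methods with $\max_s\PP(\mathcal I|s)\le p$, and write $L^\star=L_0^\star$. Two observations from \cite[Lemmas 3 and 6]{source} remove the parameter $p$. Repeating a method until it is conclusive changes its mean under $s$ to $\EE[L|s]/(1-\PP(\mathcal I|s))$, by Wald's identity. Conversely, giving up at the outset with probability $p$ multiplies all means by $1-p$. Hence
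\begin{equation}\label{eq:p}
L_p^\star=(1-p)L^\star .
\end{equation}

Finally, we fix some notation. Let $\mathcal S_s$ be the support of $\rho_s$, and let $V_{k,s}:\mathcal S_s^{\otimes k}\to\mathcal H^{\otimes k}$ be the inclusion map. We regard $\rho_s$ as an operator on $\mathcal S_s$ when convenient. Zeroth tensor powers are $\mathbb C$, with $V_{0,s}=1$. Let $\Gamma_k$ be the block matrix on $\bigoplus_s\mathcal S_s^{\otimes k}$ with blocks
\[
\Gamma_k(s,t)=V_{k,s}^\dagger V_{k,t}=(V_{1,s}^\dagger V_{1,t})^{\otimes k}.
\]
For pure states $\rho_s=\ket{\psi_s}\bra{\psi_s}$, this is the entrywise power $G^{\circ k}$ of the Gram matrix $G_{st}=\langle\psi_s|\psi_t\rangle$, where $G^{\circ0}$ is the all-ones matrix. In that case we write $c=\max_{s\ne t}|G_{st}|$.

\section{Optimal expected number of copies}

In this section, we first determine the optimum for an arbitrary set of pure states. We then evaluate it for symmetric sets.

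\subsection{Exact value for pure states}

\begin{theorem}\label{thm:exact}
For pure states with Gram matrix $G$, a family $u$ is the profile of a decisive unambiguous method if and only if
\begin{equation}\label{eq:feasible}
0=u_0(s)\le u_1(s)\le\cdots\quad\text{for all }s,
\qquad
\diag(u_k)\preceq G^{\circ k}\quad\text{for all }k .
\end{equation}
Consequently,
\begin{equation}\label{eq:exact}
L_p^\star=(1-p)\ \min_{u\text{ satisfying }\eqref{eq:feasible}}\ \max_{s\in[N]}\ \sum_{k\ge0}\bigl(1-u_k(s)\bigr).
\end{equation}
The optimum is attained with one copy per round and a quantum memory of dimension at most $N$.
\end{theorem}

For a single $k$, the matrix inequality in \eqref{eq:feasible} is the familiar fixed-length condition \cite{duanguo}. One might expect an attempt to stop early to damage later attempts. The theorem says that the only additional constraint is monotonicity.

The proof uses two lemmas, which we state for arbitrary states so that they can be reused. Call operators $X_{k,s}$ on $\mathcal S_s^{\otimes k}$ \emph{admissible} if, for all $k$ and $s$,
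\begin{equation}\label{eq:adm}
X_{0,s}=0,\qquad X_{k,s}\otimes I\preceq X_{k+1,s},\qquad \bigoplus_{t}X_{k,t}\preceq\Gamma_k .
\end{equation}
We will also use the following implication. If $T_1,\dots,T_N\succeq0$ act on $\mathcal H^{\otimes k}$, then
\begin{equation}\label{eq:compress}
\sum_sT_s\preceq I,\quad T_sV_{k,t}=0\ \ (s\ne t)
\qquad\Longrightarrow\qquad
\bigoplus_sV_{k,s}^\dagger T_sV_{k,s}\preceq\Gamma_k .
\end{equation}
Indeed, for $A=[V_{k,1}\ \cdots\ V_{k,N}]$, the direct sum equals $A^\dagger(\sum_sT_s)A$, and $\Gamma_k=A^\dagger A$.

\begin{lemma}\label{lem:nec}
The profile of any unambiguous method has the form $u_k(s)=\Tr(X_{k,s}\rho_s^{\otimes k})$ for an admissible family $X$.
\end{lemma}

\begin{proof}
Run the method on a supply of $k$ systems, and abort it if it requests more than remain. This is a measurement on $\mathcal H^{\otimes k}$. Let $T_{k,s}$ be its effect for the event $\{L\le k,\ D=s\}$, so that $\sum_sT_{k,s}\preceq I$.

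On a supply of $k+1$ systems, in any joint state, the same event has effect $T_{k,s}\otimes I$ and is contained in $\{L\le k+1,\ D=s\}$. Therefore $T_{k,s}\otimes I\preceq T_{k+1,s}$.

For $t\ne s$, unambiguity gives $\Tr(T_{k,s}\rho_t^{\otimes k})=0$, and hence $T_{k,s}V_{k,t}=0$. In particular, $T_{0,s}=0$. By \eqref{eq:compress}, the operators $X_{k,s}=V_{k,s}^\dagger T_{k,s}V_{k,s}$ are admissible.
\end{proof}

\begin{lemma}\label{lem:suf}
For every admissible family $X$, there is a decisive unambiguous method with profile $u_k(s)=\Tr(X_{k,s}\rho_s^{\otimes k})$. It requests one copy per round, and after round $k$ it keeps a memory of dimension at most $\operatorname{rank}\Gamma_k$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:suf}.
\end{proof}

Describing a protocol through the Gram matrices of its intermediate states is standard in quantum query complexity \cite{bss}, including for expected cost \cite{belovs}. An $N$-dimensional memory is known to suffice for fixed-length discrimination of $N$ pure states \cite{gathering}. Lemma~\ref{lem:suf} applies these ideas to all stopping times at once.

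We can now prove Theorem~\ref{thm:exact}. For pure states, each $X_{k,s}$ is the scalar $u_k(s)$, so \eqref{eq:adm} becomes \eqref{eq:feasible}. The two lemmas give the characterization and the memory bound. Equation \eqref{eq:exact} follows from \eqref{eq:tail} and \eqref{eq:p}. The minimum exists because the feasible set is a closed subset of a product of copies of $[0,1]$, and the objective is lower semicontinuous. \qed

\subsection{Evaluation of the optimum}

Let $\lambda_k$ be the smallest eigenvalue of $G^{\circ k}$. We call a set of states \emph{symmetric} if some group of unitaries permutes the $\rho_s$ transitively.

\begin{corollary}\label{cor:sym}
Every set of pure states satisfies
\begin{equation}\label{eq:sandwich}
\frac1{1-c}\ \le\ L^\star\ \le\ \sum_{k\ge0}(1-\lambda_k).
\end{equation}
For a symmetric set, the second inequality is an equality.
\end{corollary}

\begin{proof}
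The first inequality is the two-state argument of \cite{martinez}. If $|G_{st}|=c$, a $2\times2$ principal minor in \eqref{eq:feasible} gives $(1-u_k(s))(1-u_k(t))\ge c^{2k}$. The two factors thus have sum at least $2c^k$, and we add over $k$.

For the second, $\lambda_0=0$, and the Schur product theorem gives
\[
G^{\circ(k+1)}-\lambda_kI=(G^{\circ k}-\lambda_kI)\circ G\succeq0 .
\]
So $\lambda_k$ is nondecreasing, and $u_k(s)=\lambda_k$ is feasible.

Now let the set be symmetric, and let $u$ be feasible. If a symmetry induces the permutation $g$, then $G_{st}=\overline{\omega_s}\,\omega_t\,G_{g(s)g(t)}$ for some phases $\omega_s$. Hence $\diag(u_k\circ g)\preceq G^{\circ k}$. Averaging over the induced permutation group gives $N^{-1}\sum_su_k(s)\le\lambda_k$. Even the average of the means $\EE[L|s]$ is therefore at least $\sum_k(1-\lambda_k)$.
\end{proof}

We give three examples.
\begin{itemize}
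\item For the qubit trine, all overlaps equal $-1/2$. Then $1-\lambda_k$ is $2^{-k}$ for even $k$ and $2^{1-k}$ for odd $k$, so $L^\star=8/3$. The single-copy strategy of \cite{sentis} uses $3$ copies on average.
\item Take the $N=2^m$ products of $m$ qubits, each in one of two states with overlap $c$. Then $L^\star=\sum_k[1-(1-c^k)^m]$, which has order $\log\log N$ for fixed $c\in(0,1)$.
\item Let $\ket{\psi_x}=\sum_\chi\sqrt{\mu(\chi)}\,\chi(x)\ket\chi$, where $x$ ranges over an abelian group of order $N$ and $\mu$ is a distribution on its characters. The eigenvalues of $G^{\circ k}$ are $N\mu^{*k}(\chi)$, so $1-\lambda_k$ is the separation distance of the random walk with step distribution $\mu$. Thus $L^\star$ is the mean of its fastest strong stationary time \cite{aldous}. A connection between mixing times and minimum-error discrimination is developed in \cite{zhou}.
\end{itemize}

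Without symmetry, \eqref{eq:exact} can be truncated. As in \cite{source}, Gershgorin's theorem gives
\begin{equation}\label{eq:gersh}
1-\lambda_k\le\min\{1,(N-1)c^k\}.
\end{equation}
Let $L_K$ be the value of the finite semidefinite program obtained from \eqref{eq:exact}, with $p=0$, by keeping only the indices $k<K$. Then
\[
L_K\le L^\star\le L_K+(N-1)c^K\Bigl(K+\frac1{1-c}\Bigr).
\]
For the upper estimate, multiply an optimal truncated solution by $\lambda_K$ and continue it with $u_k(s)=\lambda_k$ for $k\ge K$. The resulting family is feasible. Its first $K$ terms cost at most $L_K+K(1-\lambda_K)$, and \eqref{eq:gersh} bounds both this excess and the remaining terms.

\section{Matching bounds for each hypothesis}

In this section the states may be pure or mixed. For $J\subseteq[N]$, let $P_{k,J}$ project onto $\sum_{t\in J}\mathcal S_t^{\otimes k}$, with $P_{k,\emptyset}=0$. Define
\begin{equation}\label{eq:ell}
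Q_{k,s}=P_{k,[N]\setminus\{s\}},\qquad
f_k(s)=\Tr\bigl(\rho_s^{\otimes k}Q_{k,s}\bigr),\qquad
\ell_s=\sum_{k\ge0}f_k(s).
\end{equation}
Thus $f_k(s)$ is the weight of $\rho_s^{\otimes k}$ on the span of its competitors, and $f_0(s)=1$. For pure states with $G^{\circ k}$ invertible, $f_k(s)=1-1/[(G^{\circ k})^{-1}]_{ss}$.

\begin{theorem}\label{thm:three}
For any set of $N$ states, the following hold.
\begin{enumerate}
\item[(i)] Every unambiguous method satisfies $\EE[L|s]\ge(1-\PP(\mathcal I|s))\,\ell_s$ for each $s$ with $\PP(\mathcal I|s)<1$.
\item[(ii)] There is one decisive unambiguous method with $\EE[L|s]\le3\ell_s-1$ for all $s$.
\end{enumerate}
In particular, $(1-p)\max_s\ell_s\le L_p^\star\le(1-p)(3\max_s\ell_s-1)$.
\end{theorem}

The gap here depends neither on $N$ nor on the dimension or the overlaps. The method in (ii) does not use a prior, yet it is within a factor of three of the best decisive method for every prior. The factor cannot be lowered below two. For two pure states, $\ell_s=1/(1-c^2)$ and $L^\star=1/(1-c)$, and the ratio $1+c$ tends to $2$ as $c\to1$.

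\subsection{Lower bound}

The effect $T_{k,s}$ in the proof of Lemma~\ref{lem:nec} is at most $I$ and annihilates the range of $Q_{k,s}$. Hence $T_{k,s}\preceq I-Q_{k,s}$, and $u_k(s)\le1-f_k(s)$. For a decisive method, \eqref{eq:tail} gives $\EE[L|s]\ge\ell_s$. For a general method, apply this to its repetition until a conclusive answer. This proves (i). \qed

\subsection{Upper bound}

Each competitor's support $\mathcal S_t^{\otimes a}\otimes\mathcal S_t^{\otimes b}$ lies in the range of $Q_{a,s}\otimes Q_{b,s}$. Therefore
\begin{equation}\label{eq:submult}
Q_{a+b,s}\preceq Q_{a,s}\otimes Q_{b,s},
\qquad
f_{a+b}(s)\le f_a(s)f_b(s).
\end{equation}
It follows that the operators $Z_{k,s}=V_{k,s}^\dagger(I-Q_{k,s})V_{k,s}$ satisfy
\begin{equation}\label{eq:Z}
Z_{0,s}=0,\qquad Z_{k,s}\otimes I\preceq Z_{k+1,s},\qquad \Tr(Z_{k,s}\rho_s^{\otimes k})=1-f_k(s).
\end{equation}
Taking $X_{k,s}=Z_{k,s}$ for one $s$, and zero for the others, gives an admissible family by \eqref{eq:compress}. So $\ell_s$ is exactly the cost of a method that looks only for $s$. The difficulty is that the projectors $Q_{k,s}$ for different $s$ need not commute, and testing the hypotheses separately would multiply the cost by $N$. The next lemma shows that two blocks of copies serve all hypotheses.

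\begin{lemma}\label{lem:two}
For all $a,b\ge0$, we have $\bigoplus_sZ_{a,s}\otimes Z_{b,s}\preceq\Gamma_{a+b}$.
\end{lemma}

\begin{proof}
Orthogonalize the supports in increasing order on the first block and in decreasing order on the second:
\[
E_s=P_{a,\{1,\dots,s\}}-P_{a,\{1,\dots,s-1\}},\qquad
F_s=P_{b,\{s,\dots,N\}}-P_{b,\{s+1,\dots,N\}}.
\]
Each family consists of mutually orthogonal projectors, so $\sum_sE_s\otimes F_s\preceq I$. Moreover, $E_sV_{a,t}=0$ for $t<s$, and $F_sV_{b,t}=0$ for $t>s$. Thus $(E_s\otimes F_s)V_{a+b,t}=0$ whenever $t\ne s$, and \eqref{eq:compress} gives
\[
\bigoplus_s\bigl(V_{a,s}^\dagger E_sV_{a,s}\bigr)\otimes\bigl(V_{b,s}^\dagger F_sV_{b,s}\bigr)\preceq\Gamma_{a+b}.
\]
Finally,
\[
V_{a,s}^\dagger E_sV_{a,s}=V_{a,s}^\dagger\bigl(I-P_{a,\{1,\dots,s-1\}}\bigr)V_{a,s}\succeq Z_{a,s},
\]
and likewise $V_{b,s}^\dagger F_sV_{b,s}\succeq Z_{b,s}$. Tensor products preserve the order of positive operators, which completes the proof.
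\end{proof}

Gram--Schmidt measurements have been used for minimum-error testing \cite{nussbaum}. Here the use of opposite orders removes the error altogether. The first outcome is a certain lower bound on the true index and the second is a certain upper bound, so their agreement identifies the state.

To prove (ii), fix $n$ and put $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$. Let $X_{n,s}$ be the tensor product of $Z_{a,s}$ on the odd-numbered copies and $Z_{b,s}$ on the even-numbered copies. The first two conditions in \eqref{eq:adm} follow from \eqref{eq:Z}. The third follows from Lemma~\ref{lem:two}, because $\Gamma_n$ is unchanged when the same permutation of the copies is applied in every block. By Lemma~\ref{lem:suf} and \eqref{eq:submult}, some decisive unambiguous method satisfies
\[
\PP(L>n|s)=1-(1-f_a(s))(1-f_b(s))\le f_{\lceil n/2\rceil}(s)+f_{\lfloor n/2\rfloor}(s)-f_n(s).
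\]
If $\ell_s<\infty$, summing over $n\ge0$ gives $\EE[L|s]\le(2\ell_s-1)+2\ell_s-\ell_s=3\ell_s-1$. Otherwise there is nothing to prove. The bounds on $L_p^\star$ follow from \eqref{eq:p}. \qed

\section{Dependence on the number of states}

We now return to pure states and to the question asked in \cite{source}. For $0<c<1$, let $W(N,c)$ be the supremum of $L^\star$ over all sets of $N$ pure states with overlaps at most $c$, and put $\kappa=\ln N/\ln(1/c)$.

\begin{theorem}\label{thm:worst}
For all $N\ge2$ and $0<c<1$,
\begin{equation}\label{eq:worst}
\max\Bigl\{1,\frac{\ln N}{2\ln(1/c)}\Bigr\}\ \le\ W(N,c)\ \le\ 1+\frac{1+\ln(N-1)}{\ln(1/c)} .
\end{equation}
The upper bound is asymptotically sharp for small overlaps, in the following sense.
\begin{enumerate}
\item[(i)] If $\kappa\to\infty$ and $\ln\kappa=o(\ln(1/c))$, then $W(N,c)/\kappa\to1$.
\item[(ii)] If $\alpha>0$ is fixed and $1/\alpha$ is not an integer, then $W(N,N^{-\alpha})\to\lfloor1/\alpha\rfloor+1$ as $N\to\infty$.
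\end{enumerate}
\end{theorem}

Hence $W(N,c)=\Theta(1+\kappa)$ with absolute constants, and the factor $\log N$ in \eqref{eq:old} cannot be removed. For fixed $c$, the upper bound in \eqref{eq:old} equals $(\ln N+\ln\ln N+O(1))/\ln(1/c)$, so \eqref{eq:worst} also removes its second-order term. At the other extreme, if all overlaps equal $c$, then $\lambda_k=1-c^k$ and $L^\star=1/(1-c)$ for every $N$. Thus no formula in $N$ and $c$ alone can describe all sets up to a constant factor.

\subsection{Bounds for arbitrary overlaps}

Combining \eqref{eq:sandwich} with \eqref{eq:gersh}, and comparing a decreasing sum with an integral,
\begin{equation}\label{eq:sum}
L^\star\le\sum_{k\ge0}\min\{1,(N-1)c^k\}\le1+\int_0^\infty\min\{1,(N-1)c^y\}\,dy=1+\frac{1+\ln(N-1)}{\ln(1/c)} .
\end{equation}

For the lower bound, $L^\star\ge f_0(s)=1$ always holds. Next, let $n=N-1$ and take
\[
\ket{\psi_N}=\ket0,\qquad \ket{\psi_t}=c\ket0+\sqrt{1-c^2}\,\ket t\quad(1\le t\le n).
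\]
All overlaps are $c$ or $c^2$. Fix $k\ge1$ and set $x=c^{2k}$. The vectors $\ket{\psi_t}^{\otimes k}$ with $t\le n$ have Gram matrix $M=(1-x)I+x\mathbf 1\mathbf 1^{T}$, and each has overlap $\sqrt x$ with $\ket{\psi_N}^{\otimes k}$. Therefore
\[
f_k(N)=x\,\mathbf 1^{T}M^{-1}\mathbf 1=\frac{nx}{1+(n-1)x}\ge\frac{nx}{1+nx}.
\]
The last bound also holds for $k=0$. By Theorem~\ref{thm:three},
\[
L^\star\ge\ell_N\ge\int_0^\infty\frac{nc^{2y}}{1+nc^{2y}}\,dy=\frac{\ln N}{2\ln(1/c)},
\]
which proves \eqref{eq:worst}. \qed

In this example the logarithm is entirely the price of certainty. Measuring $k$ copies in the computational basis identifies the state with error at most $c^{2k}$, whatever the value of $N$.

\subsection{The leading constant for small overlaps}

To gain the remaining factor of two, we use quantum fingerprints \cite{fingerprint} of a Reed--Solomon code. The same vectors appear in compressed sensing \cite{devore}, and the cancellation below is the privacy property behind Shamir's secret sharing \cite{shamir}.

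\begin{lemma}\label{lem:rs}
If $k\ge1$ is an integer and $N\ge2(2k/c)^k$, then $W(N,c)\ge k+1$.
\end{lemma}

\begin{proof}
By Bertrand's postulate, there is a prime $q$ with $k/c\le q\le2k/c$. Consider the $2q^k$ polynomials $g$ over $\mathbb F_q$ of degree at most $k$ whose coefficient $b(g)$ of $x^k$ is $0$ or $1$, and set
\[
\ket{\psi_g}=q^{-1/2}\sum_{y\in\mathbb F_q}\ket y\ket{g(y)}.
\]
Distinct polynomials agree at no more than $k$ points, so the overlaps are at most $k/q\le c$.

Fix $y_1,\dots,y_k\in\mathbb F_q$, not necessarily distinct. The map $g\mapsto g+\prod_i(x-y_i)$ is a bijection from $\{b=0\}$ to $\{b=1\}$ that preserves the values at all the $y_i$. Hence every coordinate of
\[
\sum_g(-1)^{b(g)}\ket{\psi_g}^{\otimes k}
\]
vanishes. Each of these tensor powers thus lies in the span of the others, so $f_k(g)=1$. By \eqref{eq:submult}, $f_j(g)=1$ for all $j\le k$, and $\ell_g\ge k+1$. Adding $N-2q^k$ states orthogonal to each other and to all the $\ket{\psi_g}$ preserves this bound. Theorem~\ref{thm:three} completes the proof.
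\end{proof}

For (i), assume $\kappa\ge1$ and take $k=\lfloor\ln(N/2)/\ln(2\kappa/c)\rfloor$. Then $k\le\kappa$, and if $k\ge1$ we have $2(2k/c)^k\le2(2\kappa/c)^k\le N$. Lemma~\ref{lem:rs}, or the bound $W\ge1$ if $k=0$, gives
\[
W(N,c)\ge\frac{\ln(N/2)}{\ln(1/c)+\ln(2\kappa)} .
\]
Under the assumptions of (i), both this bound and \eqref{eq:sum} equal $(1+o(1))\kappa$.

For (ii), take $k=\lfloor1/\alpha\rfloor$, so that $k\alpha<1<(k+1)\alpha$. For large $N$, Lemma~\ref{lem:rs} gives $W\ge k+1$; this is again trivial if $k=0$. The sum in \eqref{eq:sum} is at most $k+1+Nc^{k+1}/(1-c)$, which tends to $k+1$. \qed

\section{Analysis for Mixed States}

Lemmas~\ref{lem:nec} and~\ref{lem:suf} do not assume purity. Thus \eqref{eq:exact} holds for mixed states as an infimum over admissible families $X$, with $u_k(s)=\Tr(X_{k,s}\rho_s^{\otimes k})$. Theorem~\ref{thm:three} supplies the upper bound left open in \cite{source}, together with a matching lower bound.

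It remains to see what pairwise information implies. Let $\Pi_t$ project onto $\mathcal S_t$. If $\|\Pi_s\Pi_t\|\le c<1$ for all $s\ne t$, then every off-diagonal block of $\Gamma_k$ has norm at most $c^k$, so $\Gamma_k\succeq(1-(N-1)c^k)I$. The family $X_{k,s}=\max\{0,1-(N-1)c^k\}I$ is then admissible, and \eqref{eq:sum} holds unchanged. The quantities $\Tr(\rho_s\Pi_t)$, which equal the squared overlaps for pure states, lead to a very different answer. Below, $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$ is the fidelity.

\begin{theorem}\label{thm:mixed}
Let $0<\beta<1$, and consider sets of $N$ states with $\Tr(\rho_s\Pi_t)\le\beta$ for all $s\ne t$. The supremum of $\max_s\ell_s$ over these sets is exactly
\[
\frac{N-1}{1-\beta}.
\]
It is approached by states of rank at most two whose pairwise fidelities are arbitrarily small. The supremum of $L^\star$ therefore lies between $(N-1)/(1-\beta)$ and $3(N-1)/(1-\beta)$.
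\end{theorem}

\begin{proof}
For the upper bound, we discard competitors one at a time, in the spirit of \cite{discarding}. Fix $s$. For each $t\ne s$ in turn, measure $\{\Pi_t,I-\Pi_t\}$ on fresh copies until the second outcome occurs. When all competitors have been excluded, output $s$. This method is unambiguous, since it never stops under another hypothesis. By Theorem~\ref{thm:three}(i),
\[
\ell_s\le\sum_{t\ne s}\frac1{1-\Tr(\rho_s\Pi_t)}\le\frac{N-1}{1-\beta}.
\]
The matching sets are constructed in Appendix~\ref{app:mixed}. The statement about $L^\star$ follows from Theorem~\ref{thm:three}.
\end{proof}

For fixed $\beta$, the worst case thus rises from $\Theta(\log N)$ for pure states to $\Theta(N)$ at rank two. This differs from bounded-error discrimination, where the logarithmic bound extends to mixed states \cite{harrowwinter}. Letting $\beta\to1$ also shows that the fidelity lower bound of \cite[Proposition 2]{source} has no matching upper bound in terms of $N$ and the largest fidelity, even among sets with $L^\star<\infty$.

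\section{Conclusions}

The attainable stopping-time distributions in sequential unambiguous discrimination are described by the fixed-length conditions together with monotonicity. This gives the exact optimal cost, and an explicit series for symmetric sets of pure states. For arbitrary states, the quantity $\ell_s$ determines the cost of each hypothesis within a factor of three, and one method achieves this for all hypotheses. The logarithmic factor in the previous upper bound is necessary for pure states, and it becomes linear for mixed states.

Two constants remain undetermined. The best factor in Theorem~\ref{thm:three} lies between $2$ and $3$. For fixed $c$ and $N\to\infty$, we have only shown that $W(N,c)/\kappa$ is asymptotically between $1/2$ and $1$. Our methods also rely on a quantum memory and joint measurements, and we make no claim about the size of the circuits that implement them.

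\begin{thebibliography}{99}
\bibitem{ivanovic} I. D. Ivanovic, How to differentiate between non-orthogonal states, Phys. Lett. A 123, 257 (1987).
\bibitem{dieks} D. Dieks, Overlap and distinguishability of quantum states, Phys. Lett. A 126, 303 (1988).
\bibitem{peres} A. Peres, How to differentiate between non-orthogonal states, Phys. Lett. A 128, 19 (1988).
\bibitem{chefles98} A. Chefles, Unambiguous discrimination between linearly independent quantum states, Phys. Lett. A 239, 339 (1998).
\bibitem{chefles01} A. Chefles, Unambiguous discrimination between linearly dependent states with multiple copies, Phys. Rev. A 64, 062305 (2001).
\bibitem{duanguo} L.-M. Duan and G.-C. Guo, Probabilistic cloning and identification of linearly independent quantum states, Phys. Rev. Lett. 80, 4999 (1998).
\bibitem{eldar} Y. C. Eldar, A semidefinite programming approach to optimal unambiguous discrimination of quantum states, IEEE Trans. Inf. Theory 49, 446 (2003).
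\bibitem{cheflesbarnett} A. Chefles and S. M. Barnett, Optimum unambiguous discrimination between linearly independent symmetric states, Phys. Lett. A 250, 223 (1998).
\bibitem{feng} Y. Feng, R. Duan and M. Ying, Unambiguous discrimination between mixed quantum states, Phys. Rev. A 70, 012308 (2004).
\bibitem{harrowwinter} A. W. Harrow and A. Winter, How many copies are needed for state discrimination?, IEEE Trans. Inf. Theory 58, 1 (2012).
\bibitem{slussarenko} S. Slussarenko et al., Quantum state discrimination using the minimum average number of copies, Phys. Rev. Lett. 118, 030502 (2017).
\bibitem{martinez} E. Mart\'inez Vargas et al., Quantum sequential hypothesis testing, Phys. Rev. Lett. 126, 180502 (2021).
\bibitem{sentis} G. Sent\'is, E. Mart\'inez-Vargas and R. Mu\~noz-Tapia, Online identification of symmetric pure states, Quantum 6, 658 (2022).
\bibitem{discarding} J. P\'erez-Guijarro, A. Pag\`es-Zamora and J. R. Fonollosa, Quantum multiple hypothesis testing based on a sequential discarding scheme, IEEE Access 10, 13813 (2022).
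\bibitem{source} J. P\'erez-Guijarro, A. Pag\`es-Zamora and J. R. Fonollosa, Bounds in sequential unambiguous discrimination of multiple pure quantum states, arXiv:2504.21704 (2025).
\bibitem{bss} H. Barnum, M. Saks and M. Szegedy, Quantum query complexity and semi-definite programming, Proc. 18th IEEE Conference on Computational Complexity, 179 (2003).
\bibitem{belovs} A. Belovs and D. Yolcu, One-way ticket to Las Vegas and the quantum adversary, arXiv:2301.02003 (2023).
\bibitem{gathering} R. Blume-Kohout, S. Croke and M. Zwolak, Quantum data gathering, Sci. Rep. 3, 1800 (2013).
\bibitem{aldous} D. Aldous and P. Diaconis, Strong uniform times and finite random walks, Adv. Appl. Math. 8, 69 (1987).
\bibitem{zhou} J. Zhou and F. Leditzky, A mixing time method for estimating the sample complexity of quantum state discrimination, arXiv:2609.40182 (2026).
\bibitem{nussbaum} M. Nussbaum and A. Szko\l{}a, An asymptotic error bound for testing multiple quantum hypotheses, Ann. Statist. 39, 3211 (2011).
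\bibitem{fingerprint} H. Buhrman, R. Cleve, J. Watrous and R. de Wolf, Quantum fingerprinting, Phys. Rev. Lett. 87, 167902 (2001).
\bibitem{devore} R. A. DeVore, Deterministic constructions of compressed sensing matrices, J. Complexity 23, 918 (2007).
\bibitem{shamir} A. Shamir, How to share a secret, Commun. ACM 22, 612 (1979).
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:suf}}\label{app:suf}

Given an admissible family $X$, we construct a decisive unambiguous method with profile $u_k(s)=\Tr(X_{k,s}\rho_s^{\otimes k})$.

\begin{proof}
By \eqref{eq:adm}, all $X_{k,s}$ are positive semidefinite, and
\[
R_k=\Gamma_k-\bigoplus_sX_{k,s}\qquad\text{satisfies}\qquad 0\preceq R_k\preceq\Gamma_k .
\]
Choose a space $\mathcal M_k$ of dimension $\operatorname{rank}R_k\le\operatorname{rank}\Gamma_k$ and maps $B_{k,s}:\mathcal S_s^{\otimes k}\to\mathcal M_k$ such that $B_{k,s}^\dagger B_{k,t}=R_k(s,t)$. Since $R_0$ is the all-ones matrix, we can take $\mathcal M_0=\mathbb C$ and $B_{0,s}=1$.

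We maintain the following invariant. Under hypothesis $s$, the unnormalized state of the memory on the event that the method has not stopped after $k$ rounds is $B_{k,s}\rho_s^{\otimes k}B_{k,s}^\dagger$. This holds for $k=0$. If $R_k=0$, the method has stopped with probability one and no further round is needed.

In round $k+1$, request one copy. The unnormalized joint state on $\mathcal M_k\otimes\mathcal H$ is $C_s\rho_s^{\otimes(k+1)}C_s^\dagger$, where $C_s=B_{k,s}\otimes V_{1,s}$. Put $Y_s=X_{k+1,s}-X_{k,s}\otimes I\succeq0$. Then
\begin{align*}
C_s^\dagger C_t&=\Gamma_k(s,t)\otimes\Gamma_1(s,t)=R_{k+1}(s,t)\qquad(s\ne t),\\
C_s^\dagger C_s&=(I-X_{k,s})\otimes I=R_{k+1}(s,s)+Y_s .
\end{align*}
Define maps
\[
C'_s:\mathcal S_s^{\otimes(k+1)}\to\mathcal M_{k+1}\oplus\bigoplus_{t=1}^N\mathcal S_t^{\otimes(k+1)}
\]
whose component in $\mathcal M_{k+1}$ is $B_{k+1,s}$ and whose component in the $t$-th summand is $\sqrt{Y_s}$ if $t=s$ and zero otherwise. The identities above say that $C_s'^{\dagger}C'_t=C_s^\dagger C_t$ for all $s,t$. Hence there is a partial isometry $U$, whose initial space is the sum of the ranges of the $C_s$, such that $UC_s=C'_s$ for every $s$.

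Let $K_0,K_1,\dots,K_N$ be the components of $U$ in the $N+1$ summands, and let $K_\perp=I-U^\dagger U$. These are the Kraus operators of an instrument, and
\[
K_0C_s=B_{k+1,s},\qquad K_sC_s=\sqrt{Y_s},\qquad K_tC_s=0\ \ (t\in[N]\setminus\{s\}),\qquad K_\perp C_s=0 .
\]
Apply this instrument. On outcome $0$, continue; the invariant is preserved. On outcome $t\in[N]$, stop with $D=t$. Outcome $\perp$ has probability zero under every hypothesis and may be declared inconclusive.

Under hypothesis $s$, no decision other than $s$ occurs, and the probability of stopping in round $k+1$ is
\[
\Tr\bigl(Y_s\rho_s^{\otimes(k+1)}\bigr)=\Tr\bigl(X_{k+1,s}\rho_s^{\otimes(k+1)}\bigr)-\Tr\bigl(X_{k,s}\rho_s^{\otimes k}\bigr).
\]
Summing over the rounds gives the required profile.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{thm:mixed}}\label{app:mixed}

We construct sets of states of rank at most two that satisfy the hypothesis of Theorem~\ref{thm:mixed}, have arbitrarily small fidelities, and have $\ell_N$ arbitrarily close to $(N-1)/(1-\beta)$.

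\begin{proof}
Fix $\gamma,\varepsilon\in(0,\beta)$, and let $\delta>0$. Take orthonormal vectors $\ket0,\ket1,\ket{e_1},\dots,\ket{e_{N-1}}$, and define
\[
\ket\psi=\sqrt\gamma\,\ket0+\sqrt{1-\gamma}\,\ket1,\qquad
\ket{\phi_t}=\frac{\ket0+t\delta\ket1}{\sqrt{1+t^2\delta^2}},
\]
\[
\rho_N=\ket\psi\bra\psi,\qquad
\rho_t=(1-\varepsilon)\ket{e_t}\bra{e_t}+\varepsilon\ket{\phi_t}\bra{\phi_t}\quad(1\le t\le N-1).
\]
For $t<N$ and $r\ne t$, we have $\Tr(\rho_t\Pi_r)\le\varepsilon$. Monotonicity of the fidelity under the measurement $\{\Pi_r,I-\Pi_r\}$ then gives $F(\rho_t,\rho_r)\le\varepsilon$, and this covers every pair. Also, $\Tr(\rho_N\Pi_t)=|\langle\psi|\phi_t\rangle|^2\to\gamma$ as $\delta\to0$. So the hypothesis of the theorem holds for small $\delta$.

Fix $k$, and let $\ket{D_j}$ be the sum of all strings in $\{\ket0,\ket1\}^{\otimes k}$ with exactly $j$ ones. The range of $Q_{k,N}$ contains the vectors
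\[
\ket{v_t}=(\ket0+t\delta\ket1)^{\otimes k}=\sum_{j=0}^k(t\delta)^j\ket{D_j},\qquad 1\le t\le N-1 .
\]
Let $0\le r\le\min\{k,N-2\}$. Since Vandermonde matrices with distinct nodes are invertible, there are numbers $w_t$, independent of $\delta$, such that for $0\le j\le N-2$ the sum $\sum_tw_tt^j$ equals $1$ if $j=r$ and $0$ otherwise. The range of $Q_{k,N}$ therefore contains
\[
\delta^{-r}\sum_tw_t\ket{v_t}=\ket{D_r}+O(\delta).
\]
The vectors $\ket{D_r}$ are mutually orthogonal, and the squared norm of the projection of $\ket\psi^{\otimes k}$ onto $\ket{D_r}$ is $\binom kr(1-\gamma)^r\gamma^{k-r}$. Consequently,
\[
\liminf_{\delta\to0}f_k(N)\ge\PP\bigl(\mathrm{Bin}(k,1-\gamma)\le N-2\bigr).
\]
The right-hand side is the probability that more than $k$ independent trials, each with success probability $1-\gamma$, are needed to obtain $N-1$ successes. Summing over $k$ and applying Fatou's lemma,
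\[
\liminf_{\delta\to0}\ell_N\ge\frac{N-1}{1-\gamma}.
\]
This holds for every $\varepsilon\in(0,\beta)$. Letting $\gamma$ increase to $\beta$ completes the proof.
\end{proof}

\end{document}
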